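\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=22truemm]{geometry}
\usepackage{amssymb,mathtools,mathrsfs,enumitem}
\usepackage{hyperref}
\setlist{nosep}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\PMod}{\mathop{\mathbf{PMod}}}
\newcommand{\Alg}{\mathop{\mathbf{Alg}}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Pos}{\mathbf{Pos}}
\newcommand{\gMet}{\mathbf{Met}_\infty}
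\newcommand{\rs}{\mathord{\upharpoonright}}
\newcommand{\lin}[2]{#1\langle #2\rangle}
\newcommand{\Gon}{\Gamma^{\mathrm{on}}}
\newcommand{\Goff}{\Gamma^{\mathrm{off}}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sZ}{\mathsf{Z}}

\title[A dichotomy for Birkhoff's variety theorem]{A dichotomy for Birkhoff's variety theorem:\\ pure semisimplicity versus Vop\v{e}nka's principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Birkhoff's variety theorem has no hypothesis on colimits, but its version relative to a locally presentable base asks for closure under filtered colimits.
We determine when this hypothesis is redundant, for every base of finitary signature that satisfies a nontrivial idempotent Mal'cev condition.
Either the base is affine and pure semisimple, and the hypothesis can be deleted for all large arities;
or the homomorphism order of all graphs embeds into a coslice of the base, and the assertion that every Birkhoff class is definable by a set of axioms is equivalent to Vop\v{e}nka's principle.
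The second alternative also holds for every variety containing a non-abelian algebra, and for posets, metric spaces, quivers and small categories.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Birkhoff's theorem says that a class of algebras closed under products, subalgebras and quotients is defined by a set of equations.
Kawase \cite{Kaw24} extended it to algebras whose carriers are models of a partial Horn theory $\bS$, called the \emph{base}.
Such \emph{relative algebras} are exactly the algebras for accessible monads on locally presentable categories.
Equations are replaced by judgments with premises in the language of the base, and quotients by \emph{$U$-retracts}, the quotients which split in the base.
Let us call a class of relative algebras a \emph{Birkhoff class} if it is closed under products, closed subalgebras and $U$-retracts.
Every Birkhoff class is defined by a possibly proper class of judgments; see also \cite{MU19}.
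It is defined by a \emph{set} of judgments precisely when it is closed under $\mu$-filtered colimits for some $\mu$, and we then call it \emph{bounded}.

Over which bases is the extra condition redundant, as it is over $\Set$?
Two partial answers are given in \cite{Kaw24}.
First, Vop\v{e}nka's principle makes every Birkhoff class bounded.
Second, over a base with an ascending chain condition, filtered colimits can be traded for closure under pure quotients; see also \cite{Kaw25}.
Since pure quotients are filtered colimits of retractions, the second answer retains a colimit condition.

We answer the question for all bases with \emph{Taylor terms}, which express the weakest nontrivial idempotent Mal'cev condition \cite{Tay77}.
These bases include all quasivarieties of groups, rings, modules, lattices and semilattices, their ordered, metric, partial and many-sorted versions, and all additive locally finitely presentable categories.
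Call a base \emph{pure semisimple} if every pure submodel is a retract.
Call it \emph{wild} if there is a functor from graphs to one of its coslices that reflects the existence of morphisms.

\begin{theorem}\label{thm:intro}
Let $\bS$ be a base of finitary signature with a Taylor term on each sort. Then exactly one of the following holds.
\begin{enumerate}
\item $\bS$ is pure semisimple and all its models are affine.
In this case, for every $\lambda$ greater than the size of the language, closure under $\lambda$-filtered colimits can be deleted from Birkhoff's theorem for $\lambda$-ary relative algebras.
\item $\bS$ is wild.
In this case, there is a relative signature with two operators for which no single $\mu$ bounds all Birkhoff classes.
Moreover, the assertion that every Birkhoff class over $\bS$ is bounded is equivalent to Vop\v{e}nka's principle.
\end{enumerate}
\end{theorem}

Thus there is no middle ground between Birkhoff's theorem in its original form and the full strength of a large cardinal axiom.
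One half of the proof needs no Mal'cev condition.
It shows that \emph{every} variety containing a non-abelian algebra is wild, and that so are the bases $\Pos$ and $\gMet$ of ordered and metric algebra, although both satisfy the ascending chain condition.

Set theory is known to affect theorems of Birkhoff type when the signature is allowed to vary \cite{Ada90}, \cite[Chapter 6]{AR94} or to be large \cite{AT05}.
To detect Vop\v{e}nka's principle in a prescribed category, one has to encode graphs in it, and this has mostly been done one category at a time \cite{PT80}.
The closest results are the almost full embeddings of graphs into groups and into abelian groups due to Prze\'zdziecki \cite{Prz10,Prz14}.
For relational structures, see also \cite{Ele23}.
Our functors use constants and control only the existence of morphisms, so they are weaker than those embeddings.
In exchange, they exist over every base with Taylor terms that is not pure semisimple.

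Several ingredients have earlier sources.
Boolean powers of non-abelian algebras are a classical source of non-structure \cite{BM82}.
Descending chains of definable subgroups play this role for modules, in work on Kaplansky's test problems \cite{AGS21} and on Borel completeness \cite{LU26}.
Summing series along the branches of a tree is familiar from the constructions of Corner and Shelah.
The counting step in Lemma~\ref{lem:lists} is adapted from \cite{Prz14}, and reading labels from the essential variables of Boolean functions is a standard device in constraint satisfaction \cite{BBKO21}.
The one deep algebraic result we use is the theorem of Kearnes and Szendrei \cite{KS98} on abelian algebras.

\vspace{1em}
\paragraph{\textbf{Outline}}
Section~\ref{sec:bounded} translates boundedness into a property of the coslices of the base.
Section~\ref{sec:lists} gives a method for recovering a graph homomorphism from finite lists indexed by a tree.
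Section~\ref{sec:wild} applies it to two constructions.
In Section~\ref{sec:dichotomy}, we show that a base with Taylor terms to which neither construction applies is pure semisimple, and we discuss examples.

\vspace{1em}
\paragraph{\textbf{Summary}}
The main results are the following:
\begin{itemize}
\item A base is wild as soon as one of its models has a \emph{switch}; this covers all non-abelian algebras (Theorem~\ref{thm:switch}).
\item A base is wild as soon as one affine model has an infinite descending chain of definable cosets (Theorem~\ref{thm:chain}).
\item For bases with Taylor terms, these are the only obstructions to deleting filtered colimits from Birkhoff's theorem in large arities (Theorem~\ref{thm:main}).
\end{itemize}

\begin{remark}
We do not classify the bases that have neither Taylor terms nor switches.
The dichotomy as stated fails for some of them (Example~\ref{eg:forests}).
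\end{remark}

\section{Bounded Birkhoff classes}\label{sec:bounded}
We reduce Theorem~\ref{thm:intro} to a statement about morphisms between models with constants.
We work in G\"odel--Bernays set theory with global choice.

\subsection{Relative algebras}
From now on, a \emph{base} is a partial Horn theory $\bS$ \cite{PV07,Kaw24} over an $S$-sorted signature $\Sigma$ in which every symbol has finite arity.
The axioms may be infinitary.
Every locally finitely presentable category is the category $\PMod\bS$ of models of a base, and so is the category $\gMet$ of generalized metric spaces.
Put $\theta\coloneqq|S|+|\Sigma|+\aleph_0$.
The letters $\lambda,\mu$ denote infinite regular cardinals large enough that $\bS$ is $\lambda$-ary and $\mu$-ary.

A subset of a model that is closed under the partial operations is again a model with the induced structure, called a \emph{closed submodel}.
A \emph{pp formula} is a finite conjunction of atomic formulas preceded by existential quantifiers.
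Such formulas are preserved by homomorphisms and are evaluated coordinatewise in products.
A closed submodel is \emph{pure} if its inclusion reflects them.
The term \emph{pp-definable} allows parameters unless we say otherwise.

A \emph{relative algebraic theory} $(\Omega,E)$ consists of a set $\Omega$ of operators and a set $E$ of judgments.
Each operator has a sort, and its domain is given by a Horn formula over $\Sigma$.
A \emph{judgment} is a Horn sequent over $\Sigma+\Omega$ whose premise is over $\Sigma$.
These data are \emph{$\lambda$-ary} if all contexts and conjunctions have size less than $\lambda$.
Write $U\colon\Alg(\Omega,E)\to\PMod\bS$ for the forgetful functor.
An algebra $B$ is a \emph{$U$-retract} of $A$ if there is a morphism $p\colon A\to B$ such that $Up$ has a section.

\begin{theorem}[{\cite[Section 3.3]{Kaw24}}]\label{thm:kawase}
Let $(\Omega,E)$ be $\lambda$-ary, let $\mu\ge\lambda$, and let $\E\subseteq\Alg(\Omega,E)$ be a replete full subcategory.
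\begin{enumerate}
\item $\E$ is definable by a class of judgments of arbitrary arities if and only if it is closed under products, closed subalgebras and $U$-retracts. It is then an orthogonality class.
\item $\E$ is definable by a set of $\mu$-ary judgments if and only if it is moreover closed under $\mu$-filtered colimits.
\end{enumerate}
\end{theorem}

A subcategory as in (i) is a \emph{Birkhoff class}.
It is \emph{$\mu$-ary} if it is as in (ii), and \emph{bounded} if it is $\mu$-ary for some $\mu$.

\subsection{A criterion for boundedness}
Let $C$ be an $S$-sorted set.
A \emph{$C$-pointed model} is a model $K$ with a map $k\colon C\to K$; morphisms preserve the points.
Two such models are \emph{strongly connected} if there are morphisms in both directions.
A subset $\K_0$ of a class $\K$ of $C$-pointed models is \emph{weakly initial} if every member of $\K$ receives a morphism from a member of $\K_0$.

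\begin{notation}\label{not:J}
Let $\psi$ be an atomic formula over $\Sigma+\Omega$ with variables in $C$.
Taking a presentation of $K$ as the premise gives a judgment $J(K,\psi)$.
It holds in an algebra $A$ exactly when $\psi(h\circ k)$ holds for every homomorphism $h\colon K\to UA$.
If there is a morphism $K\to K'$, then $J(K,\psi)$ implies $J(K',\psi)$.
If $K$ is $\lambda$-presentable, $\Omega$ is $\lambda$-ary and $|C|<\lambda$, then $J(K,\psi)$ can be chosen $\lambda$-ary.

Conversely, let $\Omega$ be $\lambda$-ary.
Any judgment, of whatever arity, is equivalent to a set of judgments $J(K,\psi)$ with $|C|<\lambda$.
Indeed, split its conclusion into atomic formulas, each of which has fewer than $\lambda$ variables, and let $K$ be the model presented by its premise.
Up to renaming, there is only a set of such pairs $(C,\psi)$.
\end{notation}

For a sort $s$, let $\Omega_{C,s}$ consist of two total operators $\omega_0,\omega_1$ of sort $s$ with variables $C$.
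For a class $\K$ of $C$-pointed models, let $\E_s(\K)\subseteq\Alg(\Omega_{C,s},\varnothing)$ be the Birkhoff class defined by the judgments $J(K,\omega_0=\omega_1)$ for $K\in\K$.

\begin{lemma}\label{lem:test}
Suppose that $\E_s(\K)$ is $\mu$-ary, where $\mu>|C|+\theta$.
If $K\in\K$ has two distinct elements of sort $s$, then there are morphisms $K'\to Y\to K$ of $C$-pointed models with $K'\in\K$ and $|Y|\le\mu$.
\end{lemma}
\begin{proof}
Let $e_0\ne e_1$ be such elements.
Make $K$ an algebra by setting $\omega_1(k)=e_1$ and letting all other values of $\omega_0$ and $\omega_1$ be $e_0$.
Then $K\notin\E_s(\K)$.
The closed submodels of size at most $\mu$ that contain $k(C)$, $e_0$ and $e_1$ are subalgebras, and $K$ is their $\mu$-filtered colimit.
Hence one of them, say $Y$, is not in $\E_s(\K)$.
So there are $(K',k')\in\K$ and $h\colon K'\to Y$ with $\omega_0(hk')\ne\omega_1(hk')$.
This forces $hk'=k$.
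\end{proof}

\begin{proposition}\label{prop:criterion}
Let $\bS$ be a base.
\begin{enumerate}
\item Every Birkhoff class over $\bS$ is bounded if and only if, for every $C$, every class of $C$-pointed models has a weakly initial subset.
\item Suppose that the $C$-pointed models have a proper class of strongly connected components.
Then, for some sort $s$, there is no $\mu$ such that all Birkhoff classes of $\Omega_{C,s}$-algebras are $\mu$-ary.
\end{enumerate}
\end{proposition}
\begin{proof}
Up to isomorphism, there is only a set of $C$-pointed models with at most one element of each sort, so we may disregard them.

(i) If weakly initial subsets exist, then Notation~\ref{not:J} reduces every class of judgments to a set.
Conversely, let $\K$ be given and choose $\mu>|C|+\theta$ such that all the classes $\E_s(\K)$ are $\mu$-ary.
For each isomorphism type of $C$-pointed models of size at most $\mu$, choose a member of $\K$ mapping to it, if there is one.
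The chosen members are weakly initial by Lemma~\ref{lem:test}.

(ii) Otherwise one $\mu>|C|+\theta$ works for all sorts.
By Lemma~\ref{lem:test} with $\K=\{K\}$, every $K$ is then strongly connected to a model of size at most $\mu$, a contradiction.
\end{proof}

\subsection{Pure semisimple bases and wild bases}
\begin{definition}
A base is \emph{pure semisimple} if every inclusion of a pure submodel has a retraction.
A model satisfies the \emph{descending chain condition} (DCC) if none of its sorts contains an infinite strictly descending chain of nonempty pp-definable subsets.
\end{definition}

\begin{proposition}\label{prop:tame}
Let $\bS$ be a base.
\begin{enumerate}
\item If every model satisfies DCC, then $\bS$ is pure semisimple.
\item If $\bS$ is pure semisimple and $\lambda>\theta$, then every Birkhoff class of a $\lambda$-ary relative algebraic theory is $\lambda$-ary.
\end{enumerate}
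\end{proposition}
\begin{proof}
(i) We follow the usual argument for modules.
Let $X\subseteq Y$ be pure.
By Zorn's lemma, take a maximal partial map $r$ from $Y$ to $X$ that extends the identity of $X$ and preserves all pp formulas.
Let $y\in Y$, and consider the sets $\phi(X,r\vec a)$, where $\vec a$ lies in the domain of $r$ and $Y\models\phi(y,\vec a)$.
They are nonempty because $\exists x\,\phi(x,\vec a)$ is pp, and they are closed under finite intersections.
By DCC they have a common element, which can serve as the value of $r$ at $y$.
Hence $r$ is total, and it is a retraction.

(ii) Let $K$ be $C$-pointed with $|C|<\lambda$.
By the L\"owenheim--Skolem argument, its points lie in a pure submodel $K_0$ of size at most $|C|+\theta<\lambda$.
This model is $\lambda$-presentable and is a retract of $K$.
Thus $J(K,\psi)$ is equivalent to the $\lambda$-ary judgment $J(K_0,\psi)$.
\end{proof}

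A \emph{graph} is a set $V$ with a relation $E\subseteq V^2$; we always assume $E\neq\varnothing$.
\emph{Vop\v{e}nka's principle} says that there is no proper class of graphs between whose members the only homomorphisms are the identities.
Our convention is harmless here, as such a class could not contain an edgeless graph.

\begin{definition}
A base is \emph{wild} if, for some $C$, there is a functor $X$ from graphs to $C$-pointed models such that a morphism $X(G)\to X(H)$ exists only if a homomorphism $G\to H$ exists.
\end{definition}

The $C$-pointed models form a coslice of $\PMod\bS$, and the coslice under $\Delta$ is a full subcategory of the models pointed by the elements of $\Delta$.
Hence wildness depends only on the category $\PMod\bS$.
It also passes to any base whose category of models contains $\PMod\bS$ as a full subcategory.

\begin{proposition}\label{prop:wild}
Let $\bS$ be wild.
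\begin{enumerate}
\item There is a relative signature with two operators for which no single $\mu$ makes all Birkhoff classes $\mu$-ary.
\item Every Birkhoff class over $\bS$ is bounded if and only if Vop\v{e}nka's principle holds.
\end{enumerate}
\end{proposition}
\begin{proof}
The images under $X$ of loopless complete graphs of different cardinalities lie in different strongly connected components.
So (i) follows from Proposition~\ref{prop:criterion}(ii).

Under Vop\v{e}nka's principle, every orthogonality class in a locally presentable category is a small-orthogonality class \cite[Corollary 6.24]{AR94}.
It is therefore closed under $\mu$-filtered colimits for some $\mu$.
If the principle fails, then $X$ sends a counterexample to a proper class of $C$-pointed models with no morphisms between distinct members.
This class has no weakly initial subset, and Proposition~\ref{prop:criterion}(i) applies.
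\end{proof}

\section{Recovering graph homomorphisms}\label{sec:lists}
In our constructions, a morphism $X(G)\to X(H)$ will not send an edge of $G$ to an edge of $H$.
It will only provide finite lists of candidates, one for each node of a tree.
We now show that such lists suffice.

\subsection{List assignments}
\begin{notation}
For a graph $G=(V,E)$, put $\sW_G\coloneqq E^\omega$ and $\sZ_G\coloneqq V^\omega$.
Let $\widehat G$ be their disjoint union; its elements have \emph{type} $\sW$ or $\sZ$ accordingly.
We use the following maps, all natural in $G$.
\begin{itemize}
\item The injection $\partial\colon\sW_G\to\sZ_G$ lists the source and the target of each edge in turn.
\item A fixed bijection $\omega\times\omega\cong\omega$ gives $\sW_G\cong(\sW_G)^\omega$, with projections $\rho_k\colon\sW_G\to\sW_G$.
\item The edge $\ell(w)$ is the first entry of $\rho_1w$.
\item The sequences $\sigma_0w,\sigma_1w\in\sZ_G$ consist of the source, respectively the target, of $\ell(w)$, followed by $\partial\rho_0w$.
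\end{itemize}
Let $\Pi\coloneqq\{\partial,\sigma_0,\sigma_1\}\cup\{\partial\rho_k\mid k<\omega\}$.
\end{notation}

\begin{definition}
A \emph{list assignment} $L$ from $G$ to $H$ gives a finite set $L(g)\subseteq\widehat H$ for each $g\in\widehat G$.
For $\pi\in\Pi$ and $w\in\sW_G$, it \emph{respects} $(\pi,w)$ if $L(w)\subseteq\sW_H$ and $L(\pi w)\subseteq\pi L(w)$, where the last inclusion is required to be an equality whenever $\pi$ is injective on $L(w)$.
\end{definition}

If $L$ respects $(\partial,\rho_kw)$ and $(\partial\rho_k,w)$, then $\partial L(\rho_kw)=L(\partial\rho_kw)\subseteq\partial\rho_kL(w)$, and so
\begin{equation}\label{eq:proj}
L(\rho_kw)\subseteq\rho_kL(w).
\end{equation}

\begin{lemma}\label{lem:lists}
Suppose that $L$ respects every $(\pi,w)$ and that $L(w)\ne\varnothing$ for every $w\in\sW_G$.
Then there is a homomorphism $G\to H$.
\end{lemma}
\begin{proof}
The sizes of the sets $L(w)$ are bounded.
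Otherwise we could choose $w$ with $|L(\rho_kw)|\ge k$ for all $k$, contradicting \eqref{eq:proj}.
Fix $w_0\in\sW_G$ with $|L(w_0)|$ maximal, and fix $u_0\in L(w_0)$.

For each edge $e$ of $G$, choose $w_e$ with $\rho_0w_e=w_0$ and $\ell(w_e)=e$.
By \eqref{eq:proj} and maximality, $\rho_0$ restricts to a bijection $L(w_e)\to L(w_0)$.
Let $u_e$ be the preimage of $u_0$, and put $e'\coloneqq\ell(u_e)$.
Both $\sigma_0$ and $\sigma_1$ are injective on $L(w_e)$, so $L(\sigma_iw_e)=\sigma_iL(w_e)$.

Let $v$ be the source or the target of $e$.
Then the sequence $v^\frown\partial w_0$ is $\sigma_0w_e$ or $\sigma_1w_e$.
Hence $L(v^\frown\partial w_0)$ contains exactly one sequence of the form ${v'}^\frown\partial u_0$, and $v'$ is the corresponding end of $e'$.
This description of $v'$ does not involve $e$.
Thus $v\mapsto v'$, extended arbitrarily to isolated vertices, is a homomorphism.
\end{proof}

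\subsection{Generic list assignments}
Let $T\coloneqq2^{<\omega}$ be the binary tree.
Its elements are \emph{nodes}, and the elements of $2^\omega$ are \emph{branches}.
The \emph{cone} of a node is the set of nodes extending it.
A property of nodes holds \emph{generically above $t_0$} if every extension of $t_0$ has an extension on whose whole cone the property holds.
For each $t_0$, these properties form a proper filter on $T$.
When $t_0$ is the root, we just say \emph{generically}.

\begin{notation}
The \emph{colours} are the elements of the countable set $\Pi\sqcup\{\sW,\sZ\}$.
Fix a colouring of $2^\omega$ such that every nonempty perfect set contains branches of every colour.
It exists by Bernstein's recursion, since there are $2^{\aleph_0}$ such sets and each has size $2^{\aleph_0}$.
\emph{Almost all} means all but countably many.
For each colour, define a family of subsets of $\widehat G$ by
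\begin{gather*}
R_\sW(G)\coloneqq\{\{w\}\mid w\in\sW_G\},\qquad R_\sZ(G)\coloneqq\{\{z\}\mid z\in\sZ_G\},\\
R_\pi(G)\coloneqq\{\{w,\pi w\}\mid w\in\sW_G\}\quad(\pi\in\Pi).
\end{gather*}
If a branch $\eta$ has colour $q$, we write $R_\eta(G)$ for $R_q(G)$.
\end{notation}

\begin{lemma}\label{lem:baire}
Let $q$ be a colour and let $(N_j)_j$ be a countable family of sets of nodes.
Suppose that, for almost all branches $\eta$ of colour $q$, there is $j$ with $\eta\rs n\in N_j$ for all large $n$.
Then every node has an extension whose cone is contained in a single $N_j$.
In particular, a property that eventually holds along almost all branches of colour $q$ holds generically.
\end{lemma}
\begin{proof}
Let $O$ be the open set of branches through a given node.
The closed sets $F_{j,m}\coloneqq\{\eta\mid\eta\rs n\in N_j\text{ for all }n\ge m\}$ cover almost all branches of colour $q$.
The branches of colour $q$ are not meagre in $O$, since every comeagre subset of $O$ contains a nonempty perfect set.
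Hence some $F_{j,m}$ contains all branches through some extension $t_0$ of the given node.
We may assume $|t_0|\ge m$, and then the cone of $t_0$ lies in $N_j$.
\end{proof}

\begin{proposition}\label{prop:generic}
Let $(L_t)_{t\in T}$ be list assignments from $G$ to $H$ satisfying the following for every $w\in\sW_G$.
\begin{enumerate}
\item For almost all $\eta$ of colour $\sW$, there is a finite set $B\subseteq\sW_H$ such that $\varnothing\ne L_{\eta\rs n}(w)\subseteq B$ for all large $n$.
\item For every $\pi\in\Pi$, the assignment $L_t$ generically respects $(\pi,w)$.
\end{enumerate}
Then there is a homomorphism $G\to H$.
\end{proposition}
\begin{proof}
In (i) we may take $B$ inside the countable set $\bigcup_tL_t(w)$, which leaves countably many choices for $B$.
By Lemma~\ref{lem:baire}, the set $L_t(w)$ is generically nonempty, and on some cone it stays within a fixed finite set.

Say that $w$ is \emph{confined at $t_0$} if there is a finite $B\subseteq\sW_H$ with $L_t(w)\subseteq B$ generically above $t_0$.
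We claim that there is a node at which every $w$ is confined.
If not, enumerate the nodes as $(t_k)_{k<\omega}$, and choose $w$ such that $\rho_kw$ is not confined at $t_k$, for every $k$.
By the first paragraph, $w$ is confined at some $t_k$.
By (ii), the inclusion \eqref{eq:proj} holds generically, so $\rho_kw$ is confined at $t_k$ too.
This contradiction proves the claim.

Let $t_0$ be such a node.
Take an ultrafilter on $T$ containing all sets that are generic above $t_0$.
Each $L_t(w)$ takes only finitely many values on a set in the ultrafilter, and by (ii) so does each $L_t(\pi w)$.
Let $L(w)$ and $L(\pi w)$ be the values taken on a set in the ultrafilter, and put $L(z)\coloneqq\varnothing$ for the remaining $z\in\sZ_G$.
Then $L$ satisfies the hypotheses of Lemma~\ref{lem:lists}.
\end{proof}

\section{Two sources of wildness}\label{sec:wild}
Both constructions in this section start from a single model $M$ and produce closed submodels of powers of $M$.

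\subsection{Switches}
A switch is a definable relation which joins two tuples for one value of its parameters and separates them for another.

\begin{definition}
A \emph{switch} in a model $M$ consists of finite tuples $c_0,c_1$ of the same sorts and a possibly infinite family of pp formulas $\epsilon_j(\vec x,\vec y,\vec z_j)$, each with two parameter tuples $p^{\mathrm{on}}_j,p^{\mathrm{off}}_j$ from $M$.
Let $\Gon$ be the binary relation on tuples defined by $\bigwedge_j\epsilon_j(\vec x,\vec y,p_j^{\mathrm{on}})$, and define $\Goff$ in the same way.
We require:
\begin{enumerate}
\item $(c_0,c_0)$ and $(c_1,c_1)$ lie in both $\Gon$ and $\Goff$;
\item $(c_0,c_1)\in\Goff$;
\item $c_0$ and $c_1$ lie in different connected components of $\Gon$.
\end{enumerate}
\end{definition}

\begin{example}\label{eg:nonabelian}
An algebra is \emph{abelian} if $\tau(a,c_0)=\tau(a,c_1)$ implies $\tau(b,c_0)=\tau(b,c_1)$ for all terms $\tau$ and all tuples $a,b,c_0,c_1$.
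A failure of this implication for a total term $\tau$ gives a switch.
Use the single formula $\tau(\vec z,\vec x)=\tau(\vec z,\vec y)$, with $p^{\mathrm{off}}=a$ and $p^{\mathrm{on}}=b$.
\end{example}

\begin{theorem}\label{thm:switch}
If some model of $\bS$ has a switch, then $\bS$ is wild.
\end{theorem}
\begin{proof}
Fix a switch in $M$.
Choose a map $\gamma$ from tuples to $\{0,1\}$ that is constant on the components of $\Gon$ and satisfies $\gamma(c_0)=0$ and $\gamma(c_1)=1$.

\smallskip\noindent\emph{The functor.}
Let $I\coloneqq T\times\{\sW,\sZ,0,1\}$ be the set of \emph{indices}, and put $P_H\coloneqq I\times2^{\widehat H}$.
For a branch $\eta$ and $r\in R_\eta(H)$, define the \emph{word} $x_{\eta,r}\colon P_H\to2$ by
\[
x_{\eta,r}(t,s,\chi)\coloneqq
\begin{cases}
\chi(h)&\text{if }t\subset\eta\text{ and }h\in r\text{ has type }s,\\
1&\text{if }t\subset\eta\text{ and }s=1,\\
0&\text{otherwise.}
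\end{cases}
\]
The \emph{generators} are the words and the indicator functions of the sets $\{i\}\times2^{\widehat H}$ for $i\in I$.
A \emph{bit} is a finite Boolean combination of generators.

Let $X(H)\subseteq M^{P_H}$ consist of the functions whose values depend only on the values of finitely many generators.
It is a closed submodel because $\Sigma$ is finitary.
Let $C$ be the sorted set of functions $I\to M$ that are constant outside a finite set.
Composition with $P_H\to I$ makes $X(H)$ a $C$-pointed model.
A homomorphism $G\to H$ induces a map $P_H\to P_G$, and composition with this map sends words to words and fixes $C$.
Thus $X$ is a functor.

\smallskip\noindent\emph{Decoding one index.}
Let $f\colon X(G)\to X(H)$ be a morphism.
For a bit $b$ on $P_G$, let $c[b]$ be the tuple in $X(G)$ that equals $c_0$ where $b=0$ and $c_1$ where $b=1$.
For $i\in I$, put
\[
D_i(b)\colon2^{\widehat H}\to2,\qquad\chi\mapsto\gamma\bigl(f(c[b])(i,\chi)\bigr).
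\]
This function depends on finitely many variables.
Since $f$ fixes $C$, we have $D_i(0)=0$ and $D_i(1)=1$.

We claim that $D_i(b)=D_i(b')$ whenever $b$ and $b'$ agree at the index $i$.
By comparing both with $b\wedge b'$, we may assume $b\le b'$.
Let $p_j$ be the tuple in $C$ that equals $p_j^{\mathrm{on}}$ at $i$ and $p_j^{\mathrm{off}}$ elsewhere.
By conditions (i) and (ii) on a switch, $\epsilon_j(c[b],c[b'],p_j)$ holds at every point of $P_G$.
Witnesses can be chosen to depend only on the values of $b$, $b'$ and the indicator of $i$, so the formula holds in $X(G)$.
Apply $f$ and evaluate at $(i,\chi)$.
The resulting values of $f(c[b])$ and $f(c[b'])$ are related by $\Gon$, which proves the claim.

For $t\in T$ and $g\in\widehat G$ of type $s$, we may therefore define $F_{t,g}\coloneqq D_{(t,s)}(b)$, where $b$ is any bit equal to $\chi\mapsto\chi(g)$ at the index $(t,s)$.
Such a bit exists: take $x_{\eta,\{g\}}$ for a branch $\eta\supset t$ of colour $s$.
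Let $L_t(g)\subseteq\widehat H$ be the finite set of variables on which $F_{t,g}$ really depends.

\smallskip\noindent\emph{Decoding along a branch.}
Fix $\eta$ and $r\in R_\eta(G)$.
The tuple $f(c[x_{\eta,r}])$ depends on finitely many generators.
Let $x_{\eta,r_1},\dots,x_{\eta,r_k}$ be those which are words on the branch $\eta$.
For large $n$, all the others vanish at every index $(\eta\rs n,s)$.
Hence there is a single function $\Phi\colon2^k\to2$ such that, for all large $n$, all $s$ and $t=\eta\rs n$,
\[
D_{(t,s)}(x_{\eta,r})(\chi)=\Phi\bigl(x_{\eta,r_1}(t,s,\chi),\dots,x_{\eta,r_k}(t,s,\chi)\bigr).
\]
Taking $s=0$ and $s=1$ and using the claim, we obtain $\Phi(0,\dots,0)=0$ and $\Phi(1,\dots,1)=1$.

Suppose that $\eta$ has colour $\sW$, and write $r=\{w\}$ and $r_m=\{h_m\}$.
Then $F_{t,w}(\chi)=\Phi(\chi(h_1),\dots,\chi(h_k))$, which is not constant.
So $\varnothing\ne L_t(w)\subseteq\{h_1,\dots,h_k\}$ for all large $n$.
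This is condition (i) of Proposition~\ref{prop:generic}.

Suppose that $\eta$ has colour $\pi$, and write $r=\{w,\pi w\}$ and $r_m=\{h_m,\pi h_m\}$.
Then, for all large $n$,
\[
F_{t,w}(\chi)=\Phi(\chi(h_1),\dots,\chi(h_k)),\qquad F_{t,\pi w}(\chi)=\Phi(\chi(\pi h_1),\dots,\chi(\pi h_k)).
\]
Thus $F_{t,\pi w}$ arises from $F_{t,w}$ by substituting variables along $\pi$, and so $L_t$ respects $(\pi,w)$.
By Lemma~\ref{lem:baire}, condition (ii) holds too.
Proposition~\ref{prop:generic} now gives a homomorphism $G\to H$.
\end{proof}

\subsection{Descending chains of cosets}
We first treat abelian groups with a filtration.

\begin{notation}
Let $B_H\coloneqq(2^\omega\times\omega)\sqcup(T\times\widehat H)$.
The \emph{level} of $(\eta,n)$ is $n$, and that of $(t,h)$ is $|t|$.
Write $e_b$ for the indicator function of $b\in B_H$.
For $r\in R_\eta(H)$, put
\[
e_{\eta,r,n}\coloneqq e_{(\eta,n)}+\sum_{h\in r}e_{(\eta\rs n,h)}.
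\]
For an abelian group $D$, let $\lin DH\subseteq D^{B_H}$ be the subgroup generated by the finitely supported functions and by all series $\sum_nv_ne_{\eta,r,n}$ with $v_n\in D$.
The series make sense because their terms lie on different levels.
\end{notation}

Every $\xi\in\lin DH$ has finite support on each level.
Moreover, there is a finite set $F$ of pairs $(\eta,r)$ such that, for all large $n$, the part of $\xi$ on level $n$ is
\begin{equation}\label{eq:normal}
\sum_{(\eta,r)\in F}v_{\eta,r,n}\,e_{\eta,r,n}.
\end{equation}
Once $n$ is large enough to separate the branches occurring in $F$, each coefficient is itself a value of $\xi$.
It is the value at $(\eta\rs n,h)$, where $r=\{h\}$ or $r=\{h,\pi h\}$.
It follows that
\begin{equation}\label{eq:sub}
\lin{D'}H=\lin DH\cap(D')^{B_H}\qquad\text{for every subgroup }D'\subseteq D.
\end{equation}
The functor $D\mapsto\lin DH$ clearly preserves finite products and surjections.
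Finally, a homomorphism $G\to H$ induces a map $B_G\to B_H$.
Summing over its fibres gives homomorphisms $\lin DG\to\lin DH$, natural in $D$ and compatible with composition.

\begin{proposition}\label{prop:filtered}
Let $D=D_0\supsetneq D_1\supsetneq\cdots$ be abelian groups.
Let $f\colon\lin DG\to\lin DH$ be a group homomorphism that maps each $\lin{D_n}G$ into $\lin{D_n}H$ and fixes every $ve_{(\eta,n)}$.
Then there is a homomorphism $G\to H$.
\end{proposition}
\begin{proof}
Choose $a_n\in D_n\setminus D_{n+1}$.
For a node $t$ of length $n$ and $g\in\widehat G$, define
\[
y_{t,g}\coloneqq\sum_{m\le n}f\bigl(a_me_{(t\rs m,g)}\bigr),\qquad
\nu_{t,g}\colon\widehat H\to D/D_{n+1},\quad h\mapsto y_{t,g}(t,h)+D_{n+1}.
\]
Let $L_t(g)$ be the support of $\nu_{t,g}$, which is finite.

Fix a colour $q$ and $r\in R_q(G)$.
The countably many elements $y_{t,g}$ with $t\in T$ and $g\in r$ have countable supports.
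So, for almost all $\eta$ of colour $q$, they all vanish at every coordinate $(\eta,n)$.
Take such an $\eta$, and put $\xi\coloneqq\sum_ma_me_{\eta,r,m}$.
The tail of this series beyond $m=n$ lies in $\lin{D_{n+1}}G$.
Hence, with $t=\eta\rs n$,
\[
f(\xi)\equiv\sum_{m\le n}a_me_{(\eta,m)}+\sum_{g\in r}y_{t,g}\pmod{\lin{D_{n+1}}H}.
\]
Evaluate this congruence at the coordinates $(\eta,n)$ and $(t,h)$, and write $f(\xi)$ in the form \eqref{eq:normal}.
For large $n$, only the terms on the branch $\eta$ contribute to these coordinates.
We obtain a finite set $F_\eta\subseteq R_q(H)$, independent of $n$, with the following property.
For all large $n$ there are $k_{r'}\in D/D_{n+1}$, indexed by $r'\in F_\eta$, such that
\begin{equation}\label{eq:mass}
\sum_{r'\in F_\eta}k_{r'}=a_n+D_{n+1}\ne0,\qquad
\sum_{g\in r}\nu_{t,g}(h)=\sum_{r'\in F_\eta,\ h\in r'}k_{r'}\quad(h\in\widehat H).
\end{equation}

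For $q=\sW$ and $r=\{w\}$, this shows $\varnothing\ne L_t(w)\subseteq\bigcup F_\eta\subseteq\sW_H$.
So condition (i) of Proposition~\ref{prop:generic} holds.
By Lemma~\ref{lem:baire}, we also have $L_t(w)\subseteq\sW_H$ generically.
In the same way, the colour $\sZ$ gives $L_t(z)\subseteq\sZ_H$ generically, for each $z\in\sZ_G$.

For $q=\pi$ and $r=\{w,\pi w\}$, put $\nu\coloneqq\nu_{t,w}+\nu_{t,\pi w}$.
By \eqref{eq:mass} and Lemma~\ref{lem:baire}, it holds generically that $\nu(z')=\sum_{\pi w'=z'}\nu(w')$ for all $z'\in\sZ_H$.
Intersecting the three generic sets, we find that generically $\nu_{t,w}$ is supported on $\sW_H$, $\nu_{t,\pi w}$ is supported on $\sZ_H$, and
\[
\nu_{t,\pi w}(z')=\sum_{\pi w'=z'}\nu_{t,w}(w')\qquad(z'\in\sZ_H).
\]
At such nodes, $L_t$ respects $(\pi,w)$.
Thus Proposition~\ref{prop:generic} applies.
\end{proof}

\begin{definition}\label{def:affine}
A model $M$ is \emph{affine} if its nonempty sorts can be given abelian group structures such that:
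\begin{enumerate}
\item on each of them, the relation $x-y=x'-y'$ is defined by finitely many equations without parameters;
\item every nonempty subset of a finite product of sorts that is pp-definable without parameters is a coset of a subgroup.
\end{enumerate}
\end{definition}

Since a nonempty section of a coset is a coset, (ii) then also holds with parameters.

\begin{theorem}\label{thm:chain}
If some affine model of $\bS$ does not satisfy DCC, then $\bS$ is wild.
\end{theorem}
\begin{proof}
Let $M$ be such a model.
Identify its elements with constant functions on $B_H$.
For each nonempty sort, put
\[
X(H)_s\coloneqq M_s\oplus\lin{M_s}H\subseteq(M_s)^{B_H},
\]
and let the other sorts of $X(H)$ be empty.
The sum is direct because the elements of $\lin{M_s}H$ have countable support and $B_H$ is uncountable.

Let $A$ be a coset of a subgroup $D$ in a finite product of sorts of $M$.
Then
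\begin{equation}\label{eq:coset}
\{\text{tuples from }X(H)\text{ all of whose values lie in }A\}=A+\lin DH.
\end{equation}
Indeed, if $m+\xi$ is such a tuple, then evaluating outside the support of $\xi$ gives $m\in A$.
So $\xi$ has values in $D$, and \eqref{eq:sub} applies.

Consider a pp formula $\phi=\exists\vec y\,\psi$ with $\psi$ quantifier-free and $\psi(M)\neq\varnothing$.
The projection from the coset $\psi(M)$ to the coset $\phi(M)$ is surjective.
By \eqref{eq:coset} and preservation of surjections, every tuple from $X(H)$ that satisfies $\phi$ in $M^{B_H}$ has witnesses in $X(H)$.
Applying this to the graphs of the function symbols shows that $X(H)$ is a closed submodel of $M^{B_H}$.
The general case shows that it is pure.

Let $C$ consist of the elements of $M$ and the functions $ve_{(\eta,n)}$ with $v\in M$.
A homomorphism $G\to H$ induces a map $X(G)\to X(H)$ that fixes $C$.
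By \eqref{eq:coset} and naturality in $D$, this map preserves atomic formulas.
Thus $X$ is a functor to $C$-pointed models.

Now let $f\colon X(G)\to X(H)$ be any morphism.
It fixes $0$ and preserves the relation in Definition~\ref{def:affine}(i), so it is additive on each nonempty sort.
Take a strictly descending chain of nonempty pp-definable sets $A_n\subseteq M_s$.
They are cosets of a strictly descending chain of subgroups $D_n$.
By purity and \eqref{eq:coset}, the formula defining $A_n$ in $M$ defines $A_n+\lin{D_n}G$ in $X(G)$, and likewise for $H$.
Its parameters lie in $C$, so $f$ maps $\lin{D_n}G$ into $D_n\oplus\lin{D_n}H$.
Compose $f$ with the projection onto the second summand and restrict it to $\lin{D_0}G$.
The result satisfies the hypotheses of Proposition~\ref{prop:filtered}.
\end{proof}

\section{The dichotomy}\label{sec:dichotomy}
It remains to show that, in the presence of Taylor terms, a model without switches is affine.

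\subsection{Bases with Taylor terms}
\begin{definition}
A \emph{Taylor term} on a sort $s$ is a term $\tau(x_1,\dots,x_n)$, with variables and value of sort $s$, that has the following properties in all models:
\begin{enumerate}
\item $\tau$ is total and $\tau(x,\dots,x)=x$;
\item for each $i\le n$, a fixed identity $\tau(u_1,\dots,u_n)=\tau(v_1,\dots,v_n)$ holds, in which all $u_j,v_j$ belong to $\{x,y\}$, $u_i=x$ and $v_i=y$.
\end{enumerate}
\end{definition}

A Mal'cev term such as $xy^{-1}z$ is a Taylor term, and so is a semilattice operation.
A variety has a Taylor term if and only if it satisfies a nontrivial idempotent Mal'cev condition \cite{Tay77}.
No compatibility is required between $\tau$ and the other symbols of $\Sigma$.

\begin{theorem}[\cite{KS98}]\label{thm:KS}
An abelian algebra in a variety satisfying a nontrivial idempotent Mal'cev condition is quasi-affine.
That is, it is a subset of an abelian group, and each of its operations has the form $\sum_jr_jx_j+c$ for endomorphisms $r_j$ and an element $c$ of that group.
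\end{theorem}

\begin{lemma}\label{lem:affine}
If $\bS$ has a Taylor term on each sort, then every model without a switch is affine.
\end{lemma}
\begin{proof}
Let $M$ have no switch, and let $\tau$ be the Taylor term on a nonempty sort $M_s$.
The algebra $(M_s,\tau)$ is abelian by Example~\ref{eg:nonabelian}.
By Theorem~\ref{thm:KS}, we may regard $M_s$ as a subset of an abelian group, with $\tau(\vec x)=\sum_jr_jx_j+c$.

We first define equality of differences.
For $x,y\in M_s$, idempotence gives $\sum_jr_j(x-y)=x-y$.
The $i$-th Taylor identity gives $\sum_j\alpha_jr_j(x-y)=0$, where $u_j-v_j=\alpha_j(x-y)$, so that $\alpha_j\in\{-1,0,1\}$ and $\alpha_i=1$.
On both sides of that identity, replace $x,y$ by new variables $x',y'$ in all positions other than $i$.
The resulting equation in four variables says
\[
r_i(x-y)+\sum_{j\ne i}\alpha_jr_j(x'-y')=0,\qquad\text{that is,}\qquad r_i(x-y)=r_i(x'-y').
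\]
Summing over $i$, we see that these $n$ equations together define the relation $x-y=x'-y'$ on $M_s$.

Now let $A$ be a nonempty subset of a finite product of sorts, pp-definable without parameters, and let $a,b\in A$.
By the previous paragraph, the formulas
\[
\epsilon_\pm(\vec x,\vec y,\vec z)\colon\qquad\exists\vec w\ \bigl(\vec w\in A\ \wedge\ \vec w-\vec z=\pm(\vec y-\vec x)\bigr)
\]
are pp.
Take one copy of each formula for every $u\in A$, with $p^{\mathrm{on}}=u$.
Put $p^{\mathrm{off}}=a$ for the copies of $\epsilon_+$ and $p^{\mathrm{off}}=b$ for the copies of $\epsilon_-$.
Then $\Goff$ is reflexive and contains $(a,b)$, while
\[
\Gon=\{(\vec x,\vec y)\mid A+(\vec y-\vec x)=A\}
\]
is an equivalence relation.
As these data cannot form a switch with $c_0=a$ and $c_1=b$, we have $A+(b-a)=A$.
Since $a,b\in A$ were arbitrary, $A$ is a coset.
In particular each nonempty sort is a coset, and after a translation it is a subgroup.
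\end{proof}

We can now prove the main theorem, which together with Proposition~\ref{prop:wild} contains Theorem~\ref{thm:intro}.

\begin{theorem}[Dichotomy for Birkhoff's theorem]\label{thm:main}
Let $\bS$ be a base with a Taylor term on each sort.
Then the following are equivalent:
\begin{enumerate}
\item Every model is affine and satisfies DCC.
\item $\bS$ is pure semisimple.
\item For every $\lambda>\theta$ and every $\lambda$-ary relative algebraic theory, each replete class of algebras closed under products, closed subalgebras and $U$-retracts is definable by $\lambda$-ary judgments.
\item For every relative algebraic theory, there is $\mu$ such that all its Birkhoff classes are $\mu$-ary.
\item $\bS$ is not wild.
\end{enumerate}
If these conditions fail, then every Birkhoff class over $\bS$ is bounded if and only if Vop\v{e}nka's principle holds.
\end{theorem}
\begin{proof}
The implications (i)$\implies$(ii)$\implies$(iii) are Proposition~\ref{prop:tame}, and (iii)$\implies$(iv) is immediate.
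Proposition~\ref{prop:wild}(i) gives (iv)$\implies$(v).
Assume (v).
By Theorem~\ref{thm:switch}, no model has a switch, so every model is affine by Lemma~\ref{lem:affine}.
By Theorem~\ref{thm:chain}, every model then satisfies DCC.
This proves (i).
The last assertion is Proposition~\ref{prop:wild}(ii).
\end{proof}

\subsection{Some applications of the dichotomy}
\subsubsection{Modules}
An additive locally finitely presentable category is equivalent to the category of left exact additive functors from the opposite of its finitely presentable objects to abelian groups.
This presents it by a base with the Taylor term $x-y+z$ on each sort, so Theorem~\ref{thm:main} applies.
For modules, the restriction $\lambda>\theta$ can be removed.

\begin{corollary}
Let $R$ be a ring, and take the theory of left $R$-modules as the base.
If $R$ is left pure semisimple, then every Birkhoff class of a $\lambda$-ary relative algebraic theory is $\lambda$-ary, for every $\lambda$.
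Otherwise the base is wild, and boundedness of all Birkhoff classes is equivalent to Vop\v{e}nka's principle.
\end{corollary}
\begin{proof}
Over a left pure semisimple ring, every left module is a direct sum of finitely presented ones \cite[Section 4.5]{Pre09}.
Thus fewer than $\lambda$ elements always lie in a $\lambda$-presentable direct summand, and the proof of Proposition~\ref{prop:tame}(ii) works for every $\lambda$.
The rest is Theorem~\ref{thm:main}.
\end{proof}

\subsubsection{Classical algebras}
\begin{corollary}
Every finitary quasivariety containing a non-abelian algebra is wild.
In particular, all nontrivial quasivarieties of unital rings, lattices, semilattices, Heyting algebras and Boolean algebras are wild.
A quasivariety of groups is wild unless it consists of abelian groups of bounded exponent, in which case it is pure semisimple.
\end{corollary}
\begin{proof}
The first assertion follows from Example~\ref{eg:nonabelian} and Theorem~\ref{thm:switch}.
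In the listed cases, the term $zx$ or $z\wedge x$ witnesses non-abelianness.
For noncommutative groups, the commutator does.
A quasivariety of abelian groups of unbounded exponent contains $\mathbb Z$, which fails DCC.
Finally, the rings $\mathbb Z/n$ for $n\ge1$ are pure semisimple.
\end{proof}

\begin{remark}
The operators in Proposition~\ref{prop:wild} may be infinitary, and this cannot be avoided in general.
A finite tuple in a Boolean algebra lies in a finite subalgebra, which is a retract.
Hence all Birkhoff classes of \emph{finitary} theories over Boolean algebras are finitary, although this base is wild.
\end{remark}

\subsubsection{Ordered algebras and metric algebras}
The bases below have no Taylor terms, but Theorem~\ref{thm:switch} still applies.

\begin{corollary}
The bases of posets, generalized metric spaces, quivers and small categories are wild.
Over each of them, every Birkhoff class is bounded if and only if Vop\v{e}nka's principle holds.
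\end{corollary}
\begin{proof}
In the four-element poset with $c_0,c_1<u,v$, use the formula
\[
\exists w\ (x\le w\wedge y\le w\wedge w\le z\wedge w\le z'),
\]
with $p^{\mathrm{off}}=(u,u)$ and $p^{\mathrm{on}}=(u,v)$.
Then $\Goff$ contains $\{c_0,c_1\}^2$, and $\Gon$ is equality on $\{c_0,c_1\}$.
This is a switch, so $\Pos$ is wild.
It is a full subcategory of both quivers and small categories.

In the cycle $\mathbb Z/8$ with its path metric, use
\[
\exists w\ \bigl(d(x,w)\le1\wedge d(y,w)\le1\wedge d(w,z)\le2\wedge d(w,z')\le2\bigr),
\]
with $c_0=1$, $c_1=3$, $p^{\mathrm{off}}=(2,2)$ and $p^{\mathrm{on}}=(2,6)$.
The witness $w=2$ shows that $\Goff$ contains $\{1,3\}^2$.
The parameters $(2,6)$ force $w\in\{0,4\}$, so $\Gon=\{7,0,1\}^2\cup\{3,4,5\}^2$.
This is again a switch.
\end{proof}

We end by showing that Theorem~\ref{thm:main} needs some hypothesis on the base.

\begin{example}[Forests]\label{eg:forests}
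Let $\bS$ have sorts $n<\omega$ and a total function from sort $n+1$ to sort $n$ for each $n$.
After adjoining a root, a model is a tree.
Give each node its usual ordinal rank, or rank $\infty$ if it lies on an infinite branch.
Let $F$ be the free model on $C$, with its root adjoined.

A morphism $K\to K'$ of $C$-pointed models exists if and only if the kernel of $F\to K$ is contained in that of $F\to K'$, and each node of $F$ has at least as large a rank in $K'$ as in $K$.
Necessity holds because homomorphisms do not decrease ranks.
For sufficiency, extend the map outwards from the image of $F$, always choosing a child of large enough rank.

Consider sequences $(K_\alpha)$ with no morphism $K_\alpha\to K_\beta$ for $\alpha<\beta$.
Their lengths are bounded in terms of $C$.
Otherwise we could fix the kernel by the pigeonhole principle, and the Erd\H{o}s--Rado theorem would give an infinite descending sequence of ranks at a single node of $F$.
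By Proposition~\ref{prop:criterion}(i), every Birkhoff class over $\bS$ is therefore bounded, with no large cardinal assumption.
The base is not wild, because there are arbitrarily large rigid families of graphs \cite{PT80}.
On the other hand, the ranks of the roots give a proper class of strongly connected components.
So condition (iv) of Theorem~\ref{thm:main} fails by Proposition~\ref{prop:criterion}(ii), and $\bS$ is not pure semisimple either.
\end{example}

\end{document}
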